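\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\val}{val}

\begin{document}
\title[Reductions via truncated periods]{Reductions of families of crystalline representations via truncated periods}
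\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite unramified extension of $\Qp$. Extending work of Berger, Li and Zhu, Dousmanis showed that certain explicit families of two-dimensional crystalline representations of $G_K$ have constant reduction, and computed that reduction. We give a short proof, for every $p$ and with the same radius, which uses no $(\varphi,\Gamma)$-modules, Wach modules or Kisin modules. A stable lattice is obtained as the kernel of a surjection between two modules of periods. The two modules do not vary in the family, and neither does the reduction of the surjection. The argument applies in any rank and modulo any power of the maximal ideal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$. The $p$-adic Galois representation of a newform of level prime to $p$ is crystalline at $p$, and the weight in Serre's conjecture is governed by the reduction of this local representation. In the conjecture of Buzzard, Diamond and Jarvis \cite{BDJ}, the same part is played by two-dimensional crystalline representations of $G_K$, with $K/\Qp$ unramified. For small Hodge--Tate weights, the reductions are given by Fontaine--Laffaille theory \cite{FL82}. For arbitrary weights and $K=\Qp$, Berger, Li and Zhu \cite{BLZ04} proved that the reduction is constant on an explicit disc around the representation whose Frobenius has trace zero. Dousmanis \cite[Theorems 1.5 and 1.7]{Do10} extended this to every unramified $K$, with polydiscs centered at induced or at split representations.

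Both proofs construct Wach modules and then appeal to Berger's classification \cite{Be04}. The action of $\Gamma$ is found by successive approximation. In \cite{Do10}, the existence and uniqueness of this action rest on a case analysis of products of four types of matrices, and the filtration must then be recovered from the Wach module. Later work uses Kisin modules and descent algorithms instead. In this way Bergdall and Levin \cite{BL22} improved the radius for $K=\Qp$. Guzman \cite{Gu24} treated unramified $K$ for odd $p$, with a bound that depends on the embedding and may be better or worse than that of \cite{Do10}. These two results concern semisimplified reductions, and we do not attempt to recover their bounds.

Our purpose is to prove the theorems of Dousmanis directly from the definition of the Galois representation attached to a filtered $\varphi$-module. Suppose that the weights lie in $[-k,0]$, and put $\pi=[\varepsilon]-1$. A geometric series shows that the Frobenius equation for periods need only be solved modulo $\pi^k$. Modulo $\pi^k$ we write down two Galois-stable lattices $N'$ and $N$, the same for all members of the family, such that the equation becomes a surjection $N'\to N$. The reduction of this map does not depend on the parameter, so neither does the reduction of its kernel. No Galois action has to be constructed, since the period rings already carry one. The whole argument is contained in \S\S\ref{products} and \ref{general}. Besides basic properties of the period rings, it uses only the elementary dimension bound of \cite[Proposition 4.5]{CF00}, and not the main theorem of that paper.

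Several ingredients are borrowed. Solving for periods in a quotient of $A_\cris$ and counting solutions in characteristic $p$ is the method of Fontaine and Laffaille \cite{FL82}; for truncations along powers of $\pi$, see Fontaine \cite[\S5]{Fo94} and Wach \cite{Wa97}. The infinite products of \S\ref{products} and the bounds for their denominators, including the improvement in weight $p$, come from \cite{BLZ04} and \cite{Do10}; we reprove what we need. Multiplying Frobenius by a matrix close to the identity is a device used for Wach modules in \cite{Be12} and \cite{Do12}. Congruences modulo prime powers for $K=\Qp$ were studied by Torti \cite{To20}. Our contribution is to use the products to define the lattices $N'$ and $N$, which makes the Fontaine--Laffaille argument work for these families in arbitrary weight.

\subsection{Preliminaries and statement of results}

Let $K_n$ be the unramified extension of $\Qp$ of degree $n$, with absolute Frobenius $\sigma$, and put $K=K_f$. Let $E/\Qp$ be a finite extension with ring of integers $\OO$, maximal ideal $\mm$ and residue field $\F$, large enough to admit an embedding $\tau_0:K_{2f}\to E$. Put $\tau_j=\tau_0\sigma^j$. Unadorned tensor products are over $\Zp$. The idempotents $e_i\in\OO\otimes\OO_K$ attached to the $\tau_i|_K$, for $i\in\Z/f$, satisfy $\varphi(e_i)=e_{i-1}$. A filtered $\varphi$-module over $E\otimes K$ is therefore a sum of filtered $E$-vector spaces $e_iD$ with linear bijections $\varphi:e_iD\to e_{i-1}D$. The functor $D_\cris$ is covariant, and the Hodge--Tate weights labeled by $\tau_i$ are the negatives of the filtration jumps of $e_iD$.

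For $n\in\{f,2f\}$ and a tuple $\vec\ell=(\ell_j)_{j\in\Z/n}$ of nonnegative integers, let $\chi_{\vec\ell}$ be the crystalline character of $G_{K_n}$ whose filtered module has $\tau_j$-component $Ev_j$, with jump $\ell_j$ and $\varphi(v_j)=p^{\ell_j}v_{j-1}$. It is a product of powers of conjugates of a Lubin--Tate character, and is denoted $\chi_0^{\ell_1}\chi_1^{\ell_2}\cdots\chi_{n-1}^{\ell_0}$ in \cite{Do10}. If $\omega_n$ is the fundamental character of level $n$ attached to $\tau_0$, then on inertia we have \cite[Lemma 3.8]{BDJ}
\begin{equation}\label{character}
\bar\chi_{\vec\ell}|_{I_K}=\omega_n^{\beta(\vec\ell)},\qquad \beta(\vec\ell)=-\sum_{j=0}^{n-1}p^j\ell_j .
\end{equation}

We now recall the families of \cite{Do10}. Fix nonnegative integers $(k_i)_{i\in\Z/f}$ with maximum $k\geq1$, and integers $(\ell_j)_{j\in\Z/2f}$ with $\{\ell_i,\ell_{i+f}\}=\{0,k_i\}$. Put
\begin{equation}\label{m}
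m=\begin{cases}0&\text{if $k=p$ and every $\ell_j$ is $0$ or $p$},\\
\lfloor (k-1)/(p-1)\rfloor&\text{otherwise.}\end{cases}
\end{equation}
This is the exponent of \cite{Do10}, except that the first case is allowed there only when all the $k_i$ equal $p$.

\begin{definition}\label{families}
Let $\vec\alpha=(\alpha_i)_{i\in\Z/f}\in(p^m\mm)^f$. Each of the matrices $P_1,\dots,P_f=P_0$ will have one of the types
\[
t_1:\begin{pmatrix}p^{k_i}&0\\ \alpha_i&1\end{pmatrix},\quad
t_2:\begin{pmatrix}\alpha_i&1\\ p^{k_i}&0\end{pmatrix},\quad
t_3:\begin{pmatrix}1&\alpha_i\\ 0&p^{k_i}\end{pmatrix},\quad
t_4:\begin{pmatrix}0&p^{k_i}\\ 1&\alpha_i\end{pmatrix}.
\]
Let $\nu_i$ count the matrices of type $t_2$ or $t_4$ among $P_1,\dots,P_i$, with $\nu_0=0$. The types are chosen recursively from the following table, where $\ell$ stands for $\ell_i$ if $i<f$ and for $\ell_0$ if $i=f$. There are two cases, which we call \emph{induced} and \emph{split}.
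\[
\begin{array}{l|cc|cc}
&\multicolumn{2}{c|}{\ell=0}&\multicolumn{2}{c}{\ell>0}\\
&\nu_{i-1}\text{ even}&\nu_{i-1}\text{ odd}&\nu_{i-1}\text{ even}&\nu_{i-1}\text{ odd}\\ \hline
i<f&t_2&t_1&t_1&t_2\\
i=f,\text{ induced}&t_4&t_3&t_2&t_1\\
i=f,\text{ split}&t_3&t_4&t_1&t_2
\end{array}
\]
In the split case, the entry $p^{k_0}$ of $P_0$ is also multiplied by a fixed $c\in\OO^\times$.

Let $D(\vec\alpha)$ be free over $E\otimes K$ with basis $\eta_1,\eta_2$, and let $\varphi:e_iD(\vec\alpha)\to e_{i-1}D(\vec\alpha)$ have matrix $P_i$. Put $(a_i,b_i)=(e_i\eta_1,e_i\eta_2)$ if $P_i$ has type $t_1$ or $t_2$, and $(a_i,b_i)=(e_i\eta_2,e_i\eta_1)$ otherwise. We take $\Fil^re_iD(\vec\alpha)$ to be the whole space for $r\leq0$, the line $E(a_i-\alpha_ib_i)$ for $0<r\leq k_i$, and zero for $r>k_i$.
\end{definition}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.5]{Do10}}]\label{induced}
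In the induced case, put $\vec\ell=(\ell_0,\dots,\ell_{2f-1})$ and $\beta=\beta(\vec\ell)$. The following hold for all $\vec\alpha\in(p^m\mm)^f$.
\begin{enumerate}
\item[(i)] $D(\vec\alpha)$ is weakly admissible, and $D(\vec\alpha)\simeq D_\cris(V(\vec\alpha))$ for a two-dimensional crystalline $E$-representation $V(\vec\alpha)$ of $G_K$, whose labeled weights are $\{0,-k_i\}_{\tau_i}$.
\item[(ii)] $V(\vec0)\simeq\Ind_{K_{2f}}^K\chi_{\vec\ell}$.
\item[(iii)] For suitable stable lattices, the reductions satisfy $\overline V(\vec\alpha)\simeq\overline V(\vec0)$ as $\F[G_K]$-modules, without semisimplification.
\item[(iv)] $(\overline V(\vec\alpha)|_{I_K})^{\mathrm{ss}}\simeq\omega_{2f}^{\beta}\oplus\omega_{2f}^{p^f\beta}$.
\item[(v)] $\overline V(\vec\alpha)$ is irreducible over $\overline\F_p$ exactly when $1+p^f\nmid\beta$.
\item[(vi)] If $V(\vec\alpha)$ is induced from a quadratic extension of $K$, then $V(\vec\alpha)\simeq V(\vec0)$. If in addition every $k_i$ is positive, then $\vec\alpha=\vec0$.
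\end{enumerate}
\end{theorem}

Its companion for split representations comes out of the same proof. Let $\mu_c$ be the unramified character of $G_K$ sending geometric Frobenius to $c$.

\begin{theorem}[{cf.\ \cite[Theorem 1.7]{Do10}}]\label{split}
In the split case, put $\vec\ell=(\ell_0,\dots,\ell_{f-1})$ and $\vec\ell'=(\ell_f,\dots,\ell_{2f-1})$.
\begin{enumerate}
\item[(i)] $D(\vec0)$ corresponds to $V(\vec0)=\mu_c\chi_{\vec\ell}\oplus\chi_{\vec\ell'}$ if $\ell_0>0$, and to $V(\vec0)=\chi_{\vec\ell}\oplus\mu_c\chi_{\vec\ell'}$ if $\ell_0=0$.
\item[(ii)] If $\vec\ell$ and $\vec\ell'$ are both nonzero, then assertions \textup{(i)} and \textup{(iii)} of Theorem \ref{induced} hold for all $\vec\alpha\in(p^m\mm)^f$, and $\overline V(\vec\alpha)|_{I_K}\simeq\omega_f^{\beta(\vec\ell)}\oplus\omega_f^{\beta(\vec\ell')}$.
\end{enumerate}
\end{theorem}

Neither the rank nor the types of the matrices matter for the constancy of the reduction, which we prove in the following form.

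\begin{definition}\label{monomial}
A \emph{monomial module} with weights in $[0,k]$ is a free $\OO\otimes\OO_K$-module $M$ of finite rank, with a semilinear map $\varphi_0$ and an $\OO$-basis $(v_j)_{j\in J}$, such that each $v_j$ lies in some $e_{i(j)}M$ and
\[
\varphi_0(v_j)=c_jp^{\ell_j}v_{s(j)},\qquad c_j\in\OO^\times,\quad \ell_j\in\{0,\dots,k\},
\]
for a permutation $s$ of $J$. We filter $D=M[1/p]$ by $\Fil^rD=\bigoplus_{\ell_j\geq r}Ev_j$. For an $\OO\otimes\OO_K$-linear automorphism $g$ of $M$, let $D_g$ be this filtered module with Frobenius $g\varphi_0$.
\end{definition}

From now on, $\End$ and $\Hom$ refer to $\OO\otimes\OO_K$-linear maps.

\begin{theorem}\label{main}
Let $M$ be a monomial module of rank $d$ with weights in $[0,k]$. Assume that every cycle of $s$ contains an index $j$ with $\ell_j<k$, and define $m$ by \eqref{m}. For each $g\in1+p^m\mm\End(M)$ there is a crystalline representation $V_g$ with $D_\cris(V_g)\simeq D_g$. There are $G_K$-stable lattices $T_g$ in the duals $V_g^*$ such that, for every nonzero ideal $\fa\subseteq\mm$,
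\[
g\equiv g'\pmod{p^m\fa}\quad\Longrightarrow\quad T_g/\fa T_g\simeq T_{g'}/\fa T_{g'}\ \text{ as $\OO[G_K]$-modules.}
\]
The decomposition of $V_1^*$ according to the cycles of $s$ induces a direct sum decomposition of $T_1$.
\end{theorem}

\section{Overview of the theory}

\subsection{Period rings}

We use the following standard facts, for which see \cite{Fo94}. The tilt $C^\flat$ of $\mathbb C_p$ is an algebraically closed valued field of characteristic $p$. Let $\OO^\flat$ be its ring of integers, and put $A=W(\OO^\flat)$. For a compatible system $\varepsilon$ of primitive $p$-power roots of unity, put
\[
\pi=[\varepsilon]-1,\qquad \xi=\pi/\varphi^{-1}(\pi),\qquad q=\varphi(\xi)=\frac{(1+\pi)^p-1}{\pi}.
\]
The element $\xi$ generates the $G_K$-stable ideal $\ker(\theta:A\to\OO_{\mathbb C_p})$. For $\gamma\in G_K$ we have $\gamma(\pi)\in\pi\Zp[[\pi]]^\times$. We normalize the valuation of $C^\flat$ by $\val(\bar\xi)=1$, so that $\val(\bar\pi)=p/(p-1)$. If $a\in A\setminus pA$, then $aA\cap p^nA=p^naA$. Hence $aA$ is $p$-adically closed, and $A/aA$ is $p$-adically complete and separated.

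The ring $A_\cris\supset A$ is a $p$-adically complete and separated domain, to which $\varphi$, $\theta$ and the Galois action extend. It contains $q/p$. We put $B_\cris^+=A_\cris[1/p]$; then $\xi^rB_\cris^+\subseteq\Fil^rB_\cris$ for $r\geq0$. The next lemma is contained in \cite[Proposition 5.1.3]{Fo94}, and we recall its proof.

\begin{lemma}\label{intersection}
$A\cap\pi^kB_\cris^+=\pi^kA$.
\end{lemma}

\begin{proof}
By induction we may take $k=1$. Let $I$ be the left side and let $x\in I$. Then $\theta\varphi^n(x)=0$ for all $n\geq0$. The kernel of $\theta\varphi^n$ on $A$ is generated by $\varphi^{-n}(\xi)$, and $\theta\varphi^n(\varphi^{-i}(\xi))=p$ for $i<n$. So $x$ is divisible by $\prod_{i=0}^n\varphi^{-i}(\xi)$ for every $n$, and $\val(\bar x)\geq\sum_{i\geq0}p^{-i}=\val(\bar\pi)$. Thus $I=\pi A+pI$. As $\pi A$ is closed, $I=\pi A$.
\end{proof}

\subsection{The dimension bound}

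For a filtered $\varphi$-module $D$ over $E\otimes K$, let $V_\cris^*(D)$ be the space of maps in $\Hom(D,E\otimes B_\cris)$ that respect Frobenius and the filtrations.

\begin{proposition}[{\cite[Proposition 4.5]{CF00}}]\label{bound}
If $D$ is weakly admissible of rank $d$, then $\dim_EV_\cris^*(D)\leq d$. In case of equality, the dual $V$ of $V_\cris^*(D)$ is crystalline and $D_\cris(V)\simeq D$.
\end{proposition}

The reference has no coefficients. We apply it to the $K$-linear dual of $D$, using the trace of $E/\Qp$ to identify $\Hom(D,E\otimes B_\cris)$ with the space of $K$-linear maps $D\to B_\cris$.

\section{Infinite products modulo \texorpdfstring{$\pi^k$}{a power of pi}}\label{products}

In this section and the next we keep the hypotheses of Theorem \ref{main}. Put $S=\Zp[[\pi]]/\pi^k$. Frobenius and $G_K$ act on $S$ and on the finite-dimensional $\Qp$-algebra $S[1/p]$.

\begin{lemma}\label{lambda}
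There are units $\lambda_j\in S[1/p]^\times$ such that, for all $j,j'\in J$ and $\gamma\in G_K$,
\[
\textup{(i)}\ \ \lambda_{s(j)}=(q/p)^{\ell_j}\varphi(\lambda_j),\qquad
\textup{(ii)}\ \ \gamma(\lambda_j)\in\lambda_jS,\qquad
\textup{(iii)}\ \ p^m\lambda_{j'}\in\lambda_jS.
\]
\end{lemma}

\begin{proof}
The ring $R=S[\pi^{p-1}/p]$ has the $\Zp$-basis $\pi^n/p^{\lfloor n/(p-1)\rfloor}$, $0\leq n<k$. Its elements with constant term $1$ form a compact group $U$, which contains $q/p$. Since $\varphi(\pi)=p\pi\cdot(q/p)$, we have $\varphi^n(U)\subseteq U\cap(1+p^nR)$. The products
\[
\lambda_j=\prod_{n\geq0}\varphi^n(q/p)^{\ell_{s^{-n-1}(j)}}
\]
therefore converge in $U$, and they satisfy (i). Writing $\gamma(\pi)=\pi w$ with $w\in\Zp[[\pi]]^\times$, we get $\gamma(q)=q\varphi(w)/w$. So $\gamma(\lambda_j)/\lambda_j$ is a limit of elements of $S$, which gives (ii).

Since $p^{\lfloor(k-1)/(p-1)\rfloor}R\subseteq S$, it remains to prove (iii) in the first case of \eqref{m}. There $\lambda_{j'}/\lambda_j$ is the $p$-th power of an element of $U$, which has the form $a+b\pi^{p-1}/p$ with $a,b\in S$. As $\pi^{2p-2}=0$, this power is $a^p+a^{p-1}b\pi^{p-1}\in S$.
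\end{proof}

\section{Families of lattices of arbitrary weight and rank}\label{general}

Put $B=E\otimes B_\cris^+$, $B_k=B/\pi^kB$ and $A_k=\OO\otimes(A/\pi^kA)$. By Lemma \ref{intersection}, $A_k$ is a subring of $B_k$. For $g\in1+p^m\mm\End(M)$, the formula
\[
F_g(x)=\varphi\circ x\circ\varphi_0^{-1}-x\circ g
\]
defines an $E[G_K]$-linear operator on $\Hom(D,B)$, on its subspace $\Hom(D,\pi^kB)$, and on the quotient $\Hom(D,B_k)$. The equation $F_g(x)=0$ says that $x$ respects the Frobenius of $D_g$.

\begin{lemma}\label{lift}
$F_g$ is bijective on $\Hom(D,\pi^kB)$. Hence every solution of $F_g(x)=0$ in $\Hom(D,B_k)$ lifts uniquely to a solution in $\Hom(D,B)$.
\end{lemma}

\begin{proof}
For $z\in\Hom(D,B)$ we have $F_g(\pi^kz)=\pi^k(\Psi(z)-z)\circ g$, where
\[
\Psi(z)=(q/p)^k\,\varphi\circ z\circ h,\qquad h=p^k\varphi_0^{-1}g^{-1}.
\]
The map $h$ preserves $M$. Modulo $\mm$ it sends $v_{s(j)}$ to $c_j^{-1}p^{k-\ell_j}v_j$, so it is nilpotent modulo $\mm$ by the hypothesis on the cycles of $s$. Thus $\Psi$ preserves the complete module $\Hom(M,\OO\otimes A_\cris)$, and some power of $\Psi$ is divisible by $p$ there. The series $\sum_{n\geq0}\Psi^n$ inverts $1-\Psi$ on this module, and hence on $\Hom(D,B)$.
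\end{proof}

We now define the two lattices, neither of which depends on $g$:
\begin{align*}
N&=\{x\in\Hom(D,B_k): x(v_j)\in\lambda_jA_k\text{ for all }j\},\\
N'&=\{x\in\Hom(D,B_k): x(v_j)\in\xi^{\ell_j}\lambda_jA_k\text{ for all }j\}.
\end{align*}
They are torsion-free $\OO$-modules, and they are $G_K$-stable by Lemma \ref{lambda}(ii). An element of $N'$ is given by $x(v_j)=\xi^{\ell_j}\lambda_jy_j$, where $y_j\in e_{i(j)}(\OO\otimes A)$ is arbitrary and is determined modulo $\pi^k/\xi^{\ell_j}$. In particular $N'$, and likewise $N$, is $p$-adically complete and separated. In these coordinates, Lemma \ref{lambda}(i) and $\varphi(\xi)=q$ give
\begin{equation}\label{coordinates}
F_1(x)(v_{s(j)})=\lambda_{s(j)}\bigl(c_j^{-1}\varphi(y_j)-\xi^{\ell_{s(j)}}y_{s(j)}\bigr).
\end{equation}
So $F_1(N')\subseteq N$. Since $(F_g-F_{g'})(x)=x\circ(g'-g)$, Lemma \ref{lambda}(iii) gives
\begin{equation}\label{congruence}
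g\equiv g'\pmod{p^m\fa}\quad\Longrightarrow\quad(F_g-F_{g'})(N')\subseteq\fa N.
\end{equation}
Thus every $F_g$ maps $N'$ to $N$, and all these maps have the same reduction $\overline F:N'/\mm N'\to N/\mm N$.

\begin{lemma}\label{count}
$\overline F$ is surjective, and its kernel has at least $|\F|^d$ elements.
\end{lemma}

\begin{proof}
The ring $\F\otimes\OO^\flat$ is a product of copies of $\OO^\flat$, and $\varphi$ permutes the factors while raising to the $p$-th power. Modulo $\mm$, the tuple $(y_j)$ thus consists of $n=d[\F:\F_p]$ elements of $\OO^\flat$. Prescribing the brackets in \eqref{coordinates} modulo $\mm$ gives independent cyclic systems
\[
C_aY_a^p-\bar\xi^{\,w_{a+1}}Y_{a+1}=Z_a\qquad(a\in\Z/r),
\]
whose lengths $r$ add up to $n$. Here $C_a\in(\OO^\flat)^\times$ and $Z_a\in\OO^\flat$, and $w_a=\ell_j$ if $Y_a$ is a component of $y_j$. Each system runs through a whole cycle of $s$, possibly several times, so $\sum_aw_a<rk$.

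Over $C^\flat$, elimination turns such a system into one equation $Y_0=Q(Y_0^p)$ with $\deg Q=p^{r-1}$. This equation is separable, so there are exactly $p^r$ solutions. They all lie in $(\OO^\flat)^r$: if $\val(Y_a)$ were minimal and negative, $C_aY_a^p$ would have smaller valuation than the other two terms of its equation. Hence $\overline F$ is surjective.

Now let all the $Z_a$ be zero. A nonzero solution has no zero coordinate, and summing valuations gives $(p-1)\sum_a\val(Y_a)=\sum_aw_a<rk$. For some $a$ we therefore have
\[
\val(\bar\xi^{\,w_a}Y_a)<k+\frac{k}{p-1}=\val(\bar\pi^k),
\]
so the solution has nonzero image in $N'/\mm N'$. The solutions of all the homogeneous systems together thus form a group of order $p^n=|\F|^d$ which injects into $\ker\overline F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that $D_g$ is weakly admissible. We have $g\varphi_0(M\cap\Fil^rD)\subseteq p^rM$ for all $r$. If $D'$ is a Frobenius-stable $K$-subspace, computing the determinant in an $\OO_K$-basis of $M\cap D'$ adapted to the filtration gives $t_N(D')\geq t_H(D')$. Equality holds for $D'=D$, because the $p^{-\ell_j}g\varphi_0(v_j)$ span $M$.

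Put $T_g=\ker(F_g:N'\to N)$. By Lemma \ref{count} and completeness, $F_g:N'\to N$ is surjective. As $N$ is torsion-free, it follows that
\begin{equation}\label{kernel}
T_g/\fa T_g=\ker(F_g:N'/\fa N'\to N/\fa N)
\end{equation}
as $\OO[G_K]$-modules. By \eqref{congruence}, the right side depends only on $g$ modulo $p^m\fa$.

It remains to see that $T_g$ is a lattice in the required representation. By Lemma \ref{lift}, each $x\in T_g$ has a unique lift $\tilde x\in\Hom(D,B)$ respecting Frobenius. This lift respects the filtrations, since $\tilde x(v_j)\in\xi^{\ell_j}B+\pi^kB=\xi^{\ell_j}B$. We obtain an $\OO[G_K]$-linear injection $T_g\to V_\cris^*(D_g)$. The target has dimension at most $d$ by Proposition \ref{bound}, whereas $\dim_\F T_g/\mm T_g\geq d$ by \eqref{kernel} and Lemma \ref{count}. Elements of $T_g$ that are independent modulo $\mm$ are independent over $E$, so both dimensions equal $d$. Being separated, $T_g$ is then free of rank $d$. It is thus a lattice in $V_\cris^*(D_g)$, and Proposition \ref{bound} shows that the dual $V_g$ of this space is crystalline with $D_\cris(V_g)\simeq D_g$.

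Finally, $N'$, $N$ and $F_1$ are direct sums over the cycles of $s$, and hence so is $T_1$.
\end{proof}

\section{Families of two-dimensional crystalline representations}

We return to Definition \ref{families}. Let $M$ be the $\OO\otimes\OO_K$-span of $\eta_1,\eta_2$, and let $\varphi_0$ be the Frobenius of $D(\vec0)$. Define $u\in1+p^m\mm\End(M)$ by
\[
u(a_i)=a_i+\alpha_ib_i,\qquad u(b_i)=b_i.
\]
For $0\leq i<f$, let $(v_i,v_{i+f})$ be $(e_i\eta_1,e_i\eta_2)$ if $\nu_i$ is even, and $(e_i\eta_2,e_i\eta_1)$ if $\nu_i$ is odd.

\begin{lemma}\label{dictionary}
The basis $(v_j)_{j\in\Z/2f}$ makes $M$ a monomial module with weights $\ell_j$, and $D(\vec\alpha)\simeq D_u$. In the induced case, $s(j)=j-1$ and $c_j=1$ for all $j$. In the split case the same holds, except that $s(0)=f-1$, $s(f)=2f-1$, and $c_j=c$ when $v_j=a_0$.
\end{lemma}

\begin{proof}
For $0\leq i<f$, the table shows that $a_i=v_i$ if $\ell_i>0$ and $a_i=v_{i+f}$ if $\ell_i=0$. This gives the weights. At $\vec\alpha=\vec0$, the types $t_1,t_3$ are diagonal and $t_2,t_4$ are antidiagonal. The table makes $\nu_f$ odd in the induced case and even in the split case, and this gives $s$ and the $c_j$. For all four types, the Frobenius of $D(\vec\alpha)$ is $\varphi_0u$, and $a_i-\alpha_ib_i=u^{-1}(a_i)$. So $u$ is an isomorphism $D(\vec\alpha)\to D_u$.
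\end{proof}

\section{Reductions of crystalline representations}

\subsection{Proof of Theorem \ref{induced}}

The permutation $s$ is a single cycle, and some $\ell_j$ is zero. Parts (i) and (iii) therefore follow from Lemma \ref{dictionary} and Theorem \ref{main}, on taking $\fa=\mm$ and the lattices dual to $T_u$ and $T_1$.

If $\chi$ is a crystalline character of $G_{K_{2f}}$, Frobenius reciprocity identifies $D_\cris(\Ind\chi)$ with $D_\cris(\chi)$, regarded as a module over $E\otimes K$. For $\chi=\chi_{\vec\ell}$ this module is $D_1$, which proves (ii).

By the Brauer--Nesbitt theorem, $\overline V(\vec\alpha)$ and $\Ind\bar\chi_{\vec\ell}$ have the same semisimplification. Conjugation by a Frobenius element $\phi\in G_K$ raises $\omega_{2f}$ to the power $p^f$, so (iv) follows from \eqref{character}. The representation $\Ind\bar\chi_{\vec\ell}$ is absolutely irreducible exactly when $\bar\chi_{\vec\ell}$ differs from its conjugate by $\phi$. These two characters agree on $\phi^2$, so they differ exactly when they differ on inertia. This means that $p^{2f}-1\nmid(p^f-1)\beta$, which is (v).

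For (vi), suppose that $V=V(\vec\alpha)$ is induced from a quadratic extension $L/K$. The quadratic character of $L/K$ occurs in $V\otimes V^*$, so it is crystalline and hence unramified. Thus $L=K_{2f}$, and the inducing character is crystalline because it occurs in $V|_{G_L}$. By the description of $D_\cris(\Ind\chi)$ above, $D_u$ is a direct sum of $2f$ lines, two in each $e_iD$, which split the filtration and are permuted cyclically by $\psi=u\varphi_0$. In particular $Ev_j$ is one of these lines whenever $\ell_j>0$.

Call $w\in v_j+\mm M$ a \emph{$j$-vector} if it spans one of the lines. Suppose that $w$ is a $j$-vector and that a $(j+f)$-vector exists. The latter cannot span $Ev_j$, so
\begin{equation}\label{line}
w\in Ev_j\quad\text{if }\ell_j>0.
\end{equation}
Since $u\equiv1\pmod\mm$, it follows that $p^{-\ell_j}\psi(w)$ is a $(j-1)$-vector, whether or not $\ell_j$ is zero.

Choose an integer $r$ with $\ell_{r+f}>0$, and let $j>r$ be minimal with $\ell_j>0$. Then $\ell_r=\dots=\ell_{j-1}=0$, so $w_r=p^{-\ell_j}\psi^{j-r}(v_j)$ is an $r$-vector, while $v_{r+f}$ is an $(r+f)$-vector. By descending induction on such pairs, $n$-vectors exist for all $n$. The recursion $w_{n-1}=p^{-\ell_n}\psi(w_n)$ therefore defines an $n$-vector $w_n$ for every $n\leq r$.

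On $e_iD$, the map $\psi^f$ exchanges two lines and so has trace zero. Since $u$ has determinant $1$ on each component, $\psi^f$ has the same determinant as $\varphi_0^f$, namely $-p^{\sum k_i}$. Hence $\psi^{2f}=p^{\sum k_i}$, that is, $w_{n-2f}=w_n$. By \eqref{line}, the map $v_n\mapsto w_n$ is an isomorphism of filtered $\varphi$-modules $D_1\to D_u$. So $V\simeq V(\vec0)$.

Suppose finally that every $k_i$ is positive. If $w_n\in Ev_n$, then $w_{n-1}\in Eu(v_{n-1})$. The unipotent map $u$ then fixes $v_{n-1}$: by \eqref{line} if $\ell_{n-1}>0$, and because $v_{n-1}=b_{n-1}$ otherwise. Thus $w_{n-1}\in Ev_{n-1}$. Starting from an $n$ with $\ell_n>0$, we find that $u=1$, and so $\vec\alpha=\vec0$. \qed

\begin{remark}
When some $k_i$ vanishes, the induced member is unique only up to isomorphism. For $f=2$ and $\vec\ell=(0,0,k,0)$, the isomorphism class of $D_u$ is determined by the filtered space $e_0D$ and its endomorphism $\psi^2$. These depend only on $\alpha_0+\alpha_1$, so $V(\alpha,-\alpha)\simeq V(\vec0)$.
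\end{remark}

\subsection{Proof of Theorem \ref{split}}

Part (i) is read off from Lemma \ref{dictionary}, since $a_0=v_0$ if $\ell_0>0$ and $a_0=v_f$ otherwise. If $\vec\ell$ and $\vec\ell'$ are both nonzero, then each has a zero coordinate, so both cycles of $s$ satisfy the hypothesis of Theorem \ref{main}. That theorem gives the representations $V(\vec\alpha)$, and lattices in them whose reductions are all dual to $T_1/\mm T_1$. The lattice $T_1$ is a direct sum of two characters, and \eqref{character} completes the proof. \qed

\end{document}
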